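# Discovery bounds for the T-odd top partner at $e^+e^-$ colliders in the littlest Higgs model with T-parity

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $e^+e^-\to T_-\bar T_-\to t\bar tA_HA_H$ analytically in the littlest Higgs model with T-parity. We introduce a transverse imbalance that is bounded in $t\bar t$ events, even with beam radiation, lost decay products and 10% energy errors. We then derive a closed lower bound on the signal acceptance that includes spin correlations and holds for every luminosity spectrum. We work at leading order with initial-state radiation, assume a 50% signal efficiency and leave the $t\bar t\nu\bar\nu$ background uncut. At $\sqrt s=1.5$ TeV, a $5\sigma$ signal for $m_{T_-}=603\,(708)$ GeV needs at most $7.5\,(17)$ fb$^{-1}$, over 70 times less than the published projection implies. With polarized beams the reach is 1.47 TeV for 170 fb$^{-1}$ at 3 TeV, and 4.9 TeV for 5 ab$^{-1}$ at 10 TeV.

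## I. Introduction

A light Higgs boson raises the question of what protects its mass from the top quark loop. The littlest Higgs model with T-parity (LHT) [1,2] answers it with fermionic top partners. The lighter partner, $T_-$, is produced in pairs and decays to a top quark and the stable heavy photon $A_H$.

At the LHC, Run 1 stop searches exclude such fermions up to about 850 GeV [3]. A recast of early Run 2 data gives $f\gtrsim1.3$ TeV for the symmetry breaking scale [4]. The dilepton channel was projected to reach $m_{T_-}=1.23$ TeV at $2\sigma$ with 300 fb$^{-1}$ [5].

For $e^+e^-$ collisions, Kong and Park [6] studied a 400 GeV partner at $\sqrt s=1$ TeV, where the backgrounds could be neglected. Wang and Yang [7] simulated the dilepton channel at 1.5 TeV. They found $2\sigma$ with $110\,(200)$ fb$^{-1}$ for $m_{T_-}=603\,(708)$ GeV, without including beam radiation or $WW$ fusion. These masses are now excluded, and we keep them for comparison. At higher energies a reach near $\sqrt s/2$ is expected, and Ref. [8] estimates the luminosity for 90% of this limit on the expectation that the background can be separated. The kinematics and spin effects of the topology are discussed in Ref. [9].

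Here we establish that separation by inequalities, which cover whole mass intervals at once. Our method borrows from $M_{T2}$ [10], from its one-dimensional projections [11], and from variables built to resist jet mismeasurement [12]. To our knowledge the background bound (11) and the acceptance bounds (14) and (18) are new. We also find that the signal rate in Ref. [7] is too small by an order of magnitude. No simulation is used, and the detector enters through stated assumptions.

Section II collects the properties of $T_-$. Section III gives the production rate and spin structure. Section IV derives the bounds and the discovery luminosity, and Sec. V concludes.

## II. The T-odd top partner in the LHT model

The partner $T_-$ is a vector-like color triplet and weak singlet of hypercharge $2/3$. Write $M=m_{T_-}$, $M_A=M_{A_H}$ and $m=m_t$, and let $R$ be the ratio of the two top-sector Yukawa couplings. Up to relative corrections of order $v^2/f^2$,

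$$
M=\frac{f}{v}\,\frac{\sqrt{1+R^2}}{R}\,m,\qquad M_A=\frac{g'f}{\sqrt5}. \tag{1}
$$

The corrections raise $M$ and lower $M_A$ [7], so $M_A<0.23M$ for all $R$ and all $f\ge700$ GeV. Both benchmarks of Ref. [7] have $M_A=103$ GeV.

The decay vertex is [6]

$$
\mathcal L=-\frac{2g'}{5}\frac{R}{\sqrt{1+R^2}}\;\bar T_-\gamma^\mu\Big(P_R+\frac mMP_L\Big)t\,A_{H\mu}+\text{h.c.} \tag{2}
$$

As in Refs. [6,7], we take $\mathrm{Br}(T_-\to tA_H)=1$. For large $M$ the width is $\Gamma/M\simeq m^2/(40\pi v^2)=0.4\%$. We use the narrow-width approximation throughout.

In the $T_-$ rest frame the top has momentum, energy and velocity

$$
k=\frac{\sqrt{[M^2-(m+M_A)^2][M^2-(m-M_A)^2]}}{2M},\qquad E_t=\sqrt{k^2+m^2},\qquad \beta_t=\frac{k}{E_t}. \tag{3}
$$

Let $P_t$ be its helicity polarization, and set $\rho=m^2/M^2$ and $a=M_A^2/M^2$. Inserting the vertex (2) into Eqs. (34) and (38) of Ref. [6] gives

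$$
P_t=\beta_t\,\frac{(1-\rho)(1-\rho+2a)(1+\rho-a)}{N}=\beta_t\Big[1+\frac{4\rho a(3-\rho+a)}{N}\Big]\ge\beta_t. \tag{4}
$$

Here $N=(1+\rho)[(1-\rho)^2+a(1+\rho)-2a^2]-12\rho a$ is proportional to the squared decay amplitude, and so is positive.

## III. Top partner pair production in $e^+e^-$ collisions

We take $\alpha_e=1/128$, $s_W^2=0.231$, $m=173.5$ GeV and $m_W=80.4$ GeV, and drop terms of order $M_Z^2/s$. Photon and $Z$ exchange then combine into hypercharge exchange. Its strength is $2e^2/(3c_W^2)$ for $e^-_R$ and half of this for $e^-_L$.

For beam polarizations $p_e$ and $p_{\bar e}$, put $c_R=(1+p_e)(1-p_{\bar e})$ and $c_L=(1-p_e)(1+p_{\bar e})$. With $\beta^2=1-4M^2/s$,

$$
\sigma=\frac{10\pi\alpha_e^2}{9c_W^4s}\,\frac{4c_R+c_L}{5}\,F(\beta),\qquad F(\beta)=\frac{\beta(3-\beta^2)}2. \tag{5}
$$

The first factor equals $140.3\ \text{fb}\times\text{TeV}^2/s$.

At 1.5 TeV, Eq. (5) gives $49.1\,(29.7)$ fb for the two benchmarks. The dilepton branching fraction $4/81$ reduces this to $2.42\,(1.47)$ fb. The uncut signal entries in Ref. [7] are 0.184 and 0.119 fb, apparently with the columns interchanged. They are lower by factors of 13 and 12.

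Two checks support Eq. (5). At the point studied in Ref. [6] it gives a semileptonic rate of 32 fb, against the 29 fb quoted there. The same calculation with top quark couplings gives 3.9 fb for dileptonic $t\bar t$, against 3.5 fb in Ref. [7]. We have not identified the origin of the signal discrepancy.

### A. Initial-state radiation

Let $z=1-s'/s$ be the fractional loss of squared energy. The radiator function is [13]

$$
H(z)=\beta_ez^{\beta_e-1}\Big(1+\frac{3\beta_e}4\Big)-\beta_e\Big(1-\frac z2\Big),\qquad \beta_e=\frac{2\alpha(0)}{\pi}\Big(\ln\frac s{m_e^2}-1\Big).
$$

At 1.5, 3 and 10 TeV, $\beta_e=0.134$, $0.140$ and $0.151$. For $\beta_e<1/2$,

$$
z^{1-\beta_e}-z\le\beta_ez^{1-\beta_e}\ln\frac1z<\frac{3\beta_e}4,
$$

and therefore $H(z)\ge\beta_ez^{\beta_e-1}(1-z)$.

At the reduced energy, $\beta'^2=(\beta^2-z)/(1-z)$. Hence $F(\beta')/F(\beta)\ge\beta'/\beta\ge1-z/\beta^2$. The factor $1-z$ cancels against $1/s'$ in Eq. (5), and we obtain

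$$
\sigma_{\rm rad}\ge\sigma\int_0^{\beta^2}\beta_ez^{\beta_e-1}\Big(1-\frac z{\beta^2}\Big)dz=\sigma\,\frac{\beta^{2\beta_e}}{1+\beta_e}. \tag{6}
$$

### B. Momenta normal to the production plane

In each event, let $\hat y$ be the normal to the plane that contains the beam and the $T_-$ momentum. Collinear beam radiation boosts the pair along the beam. Every boost between the laboratory and the two partner rest frames is thus perpendicular to $\hat y$. The $y$ components of all decay momenta are the same in these frames.

A vector current produces the pair in a spin triplet. Let $\hat p$ be the $T_-$ direction in the pair frame, at angle $\theta$ to the beam. The Cartesian spin wave function is

$$
\vec d=\vec\epsilon-\big(1-\sqrt{1-\beta'^2}\big)(\vec\epsilon\cdot\hat p)\,\hat p,\qquad \vec\epsilon=\frac{\hat x\pm i\hat y}{\sqrt2}.
$$

Since $d_x$ and $d_z$ are real, neither particle is polarized along $\hat y$. We also have $|d_y|^2=1/2$ and $|\vec d|^2=1-\frac12\beta'^2\sin^2\theta$. This gives the correlation familiar from top pair production [14],

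$$
\langle\sigma_y\bar\sigma_y\rangle=1-\frac{2|d_y|^2}{|\vec d|^2}=-\frac{\beta'^2\sin^2\theta}{2-\beta'^2\sin^2\theta}\equiv-\xi\le0. \tag{7}
$$

Now retain only the $y$ components and invariant masses of each decay chain. These are unchanged by rotations about $\hat y$, so the two eigenstates of $\sigma_y$ do not interfere. Their distribution for $T_-$ has the form $\mu_0+\sigma_y\mu_1$, where $\mu_0$ describes unpolarized decay.

Applying CP and then a rotation by $\pi$ about $\hat x$ restores all $y$ components and reverses $\sigma_y$. The distribution for $\bar T_-$ is therefore $\mu_0-\bar\sigma_y\mu_1$. The joint distribution is

$$
\mu_0\otimes\mu_0+\bar\xi\,\mu_1\otimes\mu_1,\qquad\bar\xi\ge0, \tag{8}
$$

where $\bar\xi$ is the average of $\xi$. The collider energy, luminosity spectrum and longitudinal beam polarization enter only through this number. We shall need only its sign.

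## IV. Signal and discovery potential

We first consider the hadronic channel, whose branching fraction is $4/9$. Define $h_K(x)=\min(x,Kx)$ for $K\ge1$, and

$$
\Delta=\max_{\hat n}\sum_ih_2(\vec p_i\cdot\hat n). \tag{9}
$$

The sum runs over all reconstructed objects, and $\hat n$ is a unit vector transverse to the beam. Thus $\Delta$ is the momentum flowing along $\hat n$ minus twice the momentum flowing against it, in the most favorable direction. We select events by

$$
\begin{aligned}
&\text{Cut-1: no isolated lepton, and two top candidates of mass above 150 GeV};\\
&\text{Cut-2: }\ \Delta>\delta\equiv95\ \text{GeV}+0.011\sqrt s.
\end{aligned} \tag{10}
$$

### A. Backgrounds

We assume the following about reconstruction:

1. Each measured four-momentum is the true visible one times a factor $\lambda_i\in[0.9,1.1]$.
2. The detector is hermetic down to 10 mrad, the forward coverage of CLIC [15].
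3. In events with a top pair, one candidate consists of decay products of the top and the other of decay products of the antitop.

Consider a $t\bar t$ event with any additional visible particles and any radiation lost in the beam pipe. Each top may lose any decay products, including neutrinos from $W$, $b$ or $\tau$ decay. We claim that every such event passing Cut-1 satisfies

$$
\Delta\le\delta. \tag{11}
$$

To prove this, put $K=18/11$. Assumption 1 gives $h_2(\lambda_ix)\le1.1\,h_K(x)$. Also $h_K(x)+h_K(x')\le h_K(x+x')$, so merging objects can only increase the sum.

Let $t$ be the momentum of one top and $V$ that of its visible decay products. Cut-1 implies $V^2\ge(150\ \text{GeV}/1.1)^2>m^2/K$. Boost perpendicular to $\hat n$ until the top moves along $\pm\hat n$, and write $p^\pm=p^0\pm p_n$, where $p_n=\vec p\cdot\hat n$. Then $t^+t^-=m^2$, $V^\pm\le t^\pm$ and $V^+V^-\ge m^2/K$. It follows that $V^\pm\ge t^\pm/K$, and hence

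$$
2V_n\le2t_n+(1-1/K)\,t^-,\qquad 2KV_n\le2t_n+(K-1)\,t^+.
$$

The smaller of the two excess terms is at most their geometric mean, so

$$
h_K(V_n)\le t_n+\frac{K-1}{2\sqrt K}\,m<t_n+43.16\ \text{GeV}.
$$

For the remaining visible particles we use $h_K(x)\le x$. By momentum conservation, the $\hat n$ components of the tops and of these particles add up to minus that of the particles lost in the beam pipe. The latter is at most $0.01\sqrt s$ in magnitude. Thus $\Delta\le1.1\,(86.32\ \text{GeV}+0.01\sqrt s)<\delta$, which proves Eq. (11).

The argument makes no use of the production mechanism. It therefore removes photon-induced and radiative $t\bar t$ as well as direct production.

Processes without prompt neutrinos, such as multijets and hadronic $WWZ$, $WWH$ or single top, are removed too. Indeed, $h_2(\lambda x)\le1.1x$ for all $\lambda\in[0.55,1.1]$. These processes have $\Delta\le0.011\sqrt s$ even if jets lose up to 45% of their momentum.

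The irreducible background is $t\bar t\nu\bar\nu$. It comes from $WW$ fusion, which needs a left-handed electron, and from $t\bar tZ(\to\nu\bar\nu)$. Let $\sigma_W$ and $\sigma_Z$ be the unpolarized inclusive rates of these two processes. We give no credit to the cuts and use

$$
B=\tfrac49\big[c_L\sigma_W+\max(c_L,c_R)\,\sigma_Z\big]. \tag{12}
$$

The fusion rate rises with energy. Published values are 1.33 fb at 1.4 TeV and 4.86 fb at 3 TeV [15], and about 21 fb at 14 TeV [16]. The rate $\sigma_Z$ is about 0.65 fb at 1.5 TeV [7], and about 0.3 fb at 3 TeV and 0.04 fb at 14 TeV [16]. The results of Ref. [16] are for muon beams, which give the same Born rates.

We round these inputs upward, leaving room for radiative return in $\sigma_Z$. At 1.5, 3 and 10 TeV we take $(\sigma_W,\sigma_Z)=(2,\,1)$, $(6,\,0.5)$ and $(25,\,0.15)$ fb, respectively.

### B. Signal acceptance

We evaluate the signal at parton level and choose $\hat n=\hat y$. In the frame where a top moves along $\pm\hat y$, its decay products satisfy $\sum|p_{iy}|\le\sum E_i=\sqrt{m^2+t_y^2}$. Since $h_2(x)=(3x-|x|)/2$, this top contributes at least

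$$
g(t_y)=\tfrac12\Big(3t_y-\sqrt{m^2+t_y^2}\Big)
$$

to the sum in Eq. (9), however it decays. The function $g$ is increasing and concave, and $g(t)\le t$. Its inverse is $g^{-1}(X)=\frac14\big(3X+\sqrt{X^2+2m^2}\big)$.

Let $t_1$ and $t_2$ be the $y$ momenta of the two tops. A spin-1/2 particle has a two-body decay distribution linear in the direction cosine. Equation (8) therefore gives the density

$$
\frac1{4k^2}\Big(1+\zeta\,\frac{t_1t_2}{k^2}\Big),\qquad|t_1|,|t_2|\le k, \tag{13}
$$

where $\zeta\ge0$ is $\bar\xi$ times the squared spin analyzing power. Cut-2 is passed in the region $\Omega$ where $g(t_1)+g(t_2)>\delta$. Using $\hat n=-\hat y$, it is also passed in $-\Omega$. The two regions are disjoint, because $t_1+t_2>0$ in $\Omega$.

The spin term cannot reduce the probability of $\Omega$. If $(t_1,t_2)\in\Omega$ with $t_2<0$, then $(t_1,-t_2)\in\Omega$, and this image lies in the wedge $t_1>t_2>0$. Points with $t_1<0$ map in the same way into the wedge $t_2>t_1>0$. Every negative contribution to $\int_\Omega t_1t_2$ is thus cancelled by a distinct positive one.

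Suppose $g(k)>\delta/2$, and define $t_a=g^{-1}(\delta/2)$ and $t_b=g^{-1}(\delta-g(k))$. The region $\Omega$ is convex, and its closure contains $(k,k)$, $(k,t_b)$, $(t_a,t_a)$ and $(t_b,k)$. The quadrilateral with these vertices has area $(k-t_a)(k-t_b)$. Adding the mirror region, the acceptance obeys

$$
A_{\rm had}\ge\frac12\Big(1-\frac{t_a}k\Big)\Big(1-\frac{t_b}k\Big). \tag{14}
$$

For fixed $\delta$ this holds at every collider energy, and so for every luminosity spectrum. The bound increases with $k$, because $g(ku)/k$ increases at fixed $u$ while $\delta/k$ decreases. It tends to $3/4$ for large $k$.

Equation (14) does not depend on the chirality of the decay vertex or on the spin of the invisible particle. It also holds for scalar partners, for which $\zeta=0$.

### C. Discovery luminosity

Let $\varepsilon$ be the probability that a signal event counted in Eq. (14) is reconstructed and passes both cuts. Then $S\ge\frac49\varepsilon A_{\rm had}\sigma_{\rm rad}$. We assume $\varepsilon=1/2$, while the background (12) is kept with full efficiency.

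We use the same significance as Ref. [7], namely [17]

$$
SS=\sqrt{2L\big[(S+B)\ln(1+S/B)-S\big]}.
$$

The standard inequality $(1+x)\ln(1+x)-x\ge x^2/(2+2x/3)$ gives

$$
L_{5\sigma}\le\frac{25\,(B+S/3)}{S^2}. \tag{15}
$$

Table I evaluates this bound. The rate (6) falls with $M$, whereas the bound (14) rises. For a mass interval we therefore take the rate at the upper end, and the acceptance at the lower end with $M_A=0.23M$. Each such row holds for all $(f,R)$ with $f\ge700$ GeV and $M$ in the interval.

**Table I.** Bounds for the hadronic channel with $\varepsilon=1/2$. Signal entries are rounded down, and $B$ and $L_{5\sigma}$ are rounded up.

| $\sqrt s$ (TeV) | $(p_e,p_{\bar e})$ | $M$ (TeV) | $k$ (GeV) | $A_{\rm had}$ | $\sigma_{\rm rad}$ (fb) | $S$ (fb) | $B$ (fb) | $L_{5\sigma}$ (fb$^{-1}$) |
|---|---|---|---|---|---|---|---|---|
| 1.5 | (0, 0) | 0.603 | 266 | 0.33 | 37.6 | 2.75 | 1.34 | 7.5 |
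| 1.5 | (0, 0) | 0.708 | 324 | 0.40 | 19.4 | 1.72 | 1.34 | 17 |
| 3 | (0.8, 0) | 1.0–1.47 | 456 | 0.48 | 3.78 | 0.40 | 0.94 | 170 |
| 10 | (0.8, −0.6) | 1.4–4.5 | 650 | 0.51 | 1.34 | 0.15 | 1.09 | 1300 |
| 10 | (0.8, −0.6) | 4.5–4.9 | 2127 | 0.67 | 0.51 | 0.075 | 1.09 | 5000 |

For the benchmarks, $2\sigma$ is reached with $1.2\,(2.6)$ fb$^{-1}$, compared with $110\,(200)$ fb$^{-1}$ in Ref. [7]. Much of this gain reflects the signal normalization. Rescaling the cut flow of Ref. [7] to Eq. (5) would give $5\sigma$ at about $11\,(18)$ fb$^{-1}$. That estimate, however, omits radiation and fusion, and it relies on a sample whose rate we cannot reproduce.

The 3 TeV row uses the CLIC electron polarization. LHC stop searches may cover much of this mass range. The 10 TeV rows, which concern an advanced linear collider [18], extend far beyond the LHC reach.

Several effects have not been computed:

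- higher-order and off-shell corrections;
- the loss of signal rate from beamstrahlung;
- violations of assumptions 1–3;
- fake top candidates in events with prompt neutrinos.

Equation (15) shows how much room there is for them. If $\varepsilon$ is lowered to 0.2 and $B$ is tripled, the first three rows become about 91, 230 and 2800 fb$^{-1}$. The benchmark values are still well below the $680\,(1140)$ fb$^{-1}$ implied by the published cut flow.

The 10 TeV rows have less margin. All significances are statistical, and the last row needs the background normalization to about 1%.

### D. The dilepton channel

Equation (8) also gives a bound in the channel of Ref. [7], independent of its signal sample. We require $M_{T2}(\ell,\ell)>m_0=90$ GeV. With on-shell $W$ bosons, the $t\bar t$, $WWZ(\to b\bar b)$ and $WWH(\to b\bar b)$ backgrounds have $M_{T2}\le m_W$ [10] and are removed. Of the four backgrounds in Ref. [7], only $t\bar tZ$ remains, with an uncut rate of 0.032 fb.

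For massless momenta $p$ and $q$, the squared invariant mass and the squared transverse mass are both at least $-4p_yq_y$. This follows from the Cauchy–Schwarz inequality after reflecting $q_y$. Suppose that both decay chains satisfy

$$
2\ell_y>\sqrt{m_0^2+m_{\ell b}^2}. \tag{16}
$$

Then $b_y\ge-m_{\ell b}^2/(4\ell_y)$, and so $\ell_y+b_y>m_0^2/(4\ell_y)$.

Take any splitting $q_1+q_2$ of the missing transverse momentum. On at least one side, $-q_y\ge\ell_y+b_y$, and on that side $M_T^2\ge-4\ell_yq_y>m_0^2$. Hence $M_{T2}>m_0$.

Let $\mathcal P$ be the probability of condition (16) in unpolarized decay. Since the same condition is imposed on both chains, the spin term in Eq. (8) is a square. The mirror condition gives a disjoint set of events, so $A_{\ell\ell}\ge2\mathcal P^2$.

In the top rest frame, put $x=2E_\ell/m$ and $r=m_W^2/m^2$, and let $c$ be the cosine of the lepton helicity angle. The density is proportional to $x(1-x)(1+P_tc)$ for $r\le x\le1$ [19], and $m_{\ell b}^2=m^2(x-r)$. In the $T_-$ frame the lepton is isotropic and has energy $mxD/2$, where $D=(E_t+kc)/m$. Therefore

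$$
\mathcal P=\frac12\Big\langle\Big(1-\frac uD\Big)_+\Big\rangle,\qquad u=\frac{\sqrt{x+(m_0^2-m_W^2)/m^2}}x. \tag{17}
$$

The required moments are

$$
\langle x^{-1}\rangle=\frac3{1+2r}=2.10,\qquad\langle x^{-2}\rangle=\frac{6[\ln(1/r)-1+r]}{(1-r)^2(1+2r)}=5.13.
$$

They give $\langle u\rangle\le\langle u^2\rangle^{1/2}<1.55$.

The integrand in Eq. (17) is convex and decreasing in $u$, so we may replace $u$ by 1.55. It increases with $c$, so Eq. (4) allows us to replace $P_t$ by $\beta_t$. The density of $D$ then becomes $2D/(w^2-w^{-2})$ on $[w^{-1},w]$, with $w=(E_t+k)/m$. For $w>1.55$, integration gives

$$
\mathcal P\ge\frac{(w-1.55)^2}{2(w^2-w^{-2})},\qquad A_{\ell\ell}\ge\frac12\Big(1-\frac{1.55\,m}{E_t+k}\Big)^4. \tag{18}
$$

For the benchmarks, $A_{\ell\ell}\ge0.042\,(0.069)$, and the Born signal exceeds 0.10 fb in both cases. With the beams and background list of Ref. [7], Eq. (15) gives $L_{5\sigma}\le170$ fb$^{-1}$ at parton level, or 490 fb$^{-1}$ if half of the signal is lost. This improves on the published values, although the hadronic channel remains much stronger.

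## V. Conclusions

We have bounded the luminosity needed to discover the T-odd top partner at an $e^+e^-$ collider. Under the stated reconstruction assumptions, the imbalance $\Delta$ removes $t\bar t$ production. The momenta normal to the production plane give signal acceptance bounds that are unaffected by beam radiation, and spin correlations can only raise the probabilities we count.

The results hold at leading order, for a 50% signal efficiency and the stated $t\bar t\nu\bar\nu$ rates. At 1.5 TeV, $5\sigma$ needs at most $7.5\,(17)$ fb$^{-1}$ for $m_{T_-}=603\,(708)$ GeV. At 3 and 10 TeV, polarized beams extend discovery to 98% of the kinematic limit with 0.17 and 5 ab$^{-1}$. A full detector simulation is still needed to determine $\varepsilon$ and the fake rates, which can then be inserted into Eq. (15).
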